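\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{thm}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uu}{\underline{u}}
\newcommand{\un}{\underline{n}}
\newcommand{\hup}{\mathfrak{h}^d_{\ux}}
\newcommand{\hlow}{\underline{\mathfrak{h}}^d_{\ux}}
\newcommand{\QL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
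\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The dichotomy conjecture for content]{Counterexamples to the dichotomy conjecture for the content of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_1, \ldots, x_d$ be a regular system of parameters of a regular local ring $S$ of dimension $d \geq 4$, in equal characteristic zero or in mixed characteristic. We exhibit hypersurfaces $R$ over $S$ for which the content of $H^d_{(x_1, \ldots, x_d)}(R)$, in the sense of Hochster and Huneke, lies strictly between $0$ and $1$. Thus the dichotomy conjecture, which is a theorem in characteristic $p>0$, fails in both of the other cases.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $R$ be a commutative ring, let $\ux = x_1, \ldots, x_d$ be elements of $R$, and let $I = (\ux)R$. In \cite{HH}, Hochster and Huneke attach to the local cohomology module $H^d_I(R)$ two real numbers
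\[
0 \leq \hlow(R) \leq \hup(R) \leq 1,
\]
called its \emph{contents}. The larger one measures how many homomorphic images of $R/I$ are needed to filter $R/(x_1^n, \ldots, x_d^n)$ for large $n$, as a fraction of the obvious bound $n^d$. The smaller one does the same for the image of this ring in $H^d_I(R)$. If $R$ has prime characteristic, then the two contents agree and their common value is $0$ or $1$ \cite[Theorem 3.9]{HH}.

Hochster and Huneke note in their introduction that they have no example, in any characteristic, where the content can be proved to take another value. The assertion that $\hup(R)$ is always $0$ or $1$ is known as the \emph{dichotomy conjecture} \cite[Conjecture 2.3]{Strahan}. Part of its interest comes from the fact that a system of parameters always has positive content. As Strahan points out, the conjecture would therefore imply that every system of parameters has content $1$. This is the $Q$-sequence conjecture, a strengthening of the monomial conjecture; see \cite{HZ, Strahan, HS}.

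We show that the dichotomy conjecture is false. The counterexamples are the rings in which the monomial conjecture is made to fail in the generic way.

\begin{mainthm}[Theorems \ref{char zero} and \ref{mixed char}]
Let $S$ be a regular local ring of dimension $d \geq 4$, of equal characteristic zero or of mixed characteristic, and let $\ux$ be a regular system of parameters of $S$. Let $R$ be either
\[
R_t = S[u_1, \ldots, u_d]\big/\big((x_1 \cdots x_d)^{t-1} - u_1x_1^t - \cdots - u_dx_d^t\big)
\]
or the completion of $R_t$ at the maximal ideal $(\ux, \uu)$. Then
\[
0 < \hlow(R) \leq \hup(R) < 1
\]
for all sufficiently large $t$. If $S$ contains $\QQ$, this holds for all $t \geq 5$.
\end{mainthm}

The bounds we obtain are explicit. For instance, both contents of the complete local hypersurface
\[
\QQ[[x_1, \ldots, x_4, u_1, \ldots, u_4]]\big/\big((x_1x_2x_3x_4)^4 - u_1x_1^5 - u_2x_2^5 - u_3x_3^5 - u_4x_4^5\big)
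\]
lie between $33/34$ and $624/625$. There is also no weaker dichotomy with a gap at either end: for each $d \geq 4$, the contents of noetherian $\QQ$-algebras accumulate at both $0$ and $1$. Finally, for non-noetherian rings, which are allowed in \cite{HH}, the two contents can differ. It can even happen that $H^d_I(R) = 0$ while $\hup(R)$ is as close to $1$ as we please (Theorem \ref{products}).

The ring $R_t$ with $d = t = 3$ is a well-known example of Roberts \cite{Roberts}, who proved that its top local cohomology module is nonzero in equal characteristic zero. Rings of this shape are natural candidates, since it is immediate that their content is less than $1$. Nonvanishing does not imply positive content, however: Hochster and Zhang \cite{HZ} found nonzero top local cohomology modules of content $0$, both in characteristic zero and in characteristic $p$. The whole difficulty is to bound the content from below.

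For a system of parameters, positivity comes from comparing quasilength with ordinary length \cite{HH}. We make the same comparison, but with the rank of modules over a Weyl algebra in place of length (section \ref{prelim}). To use it, we must realize $u_1, \ldots, u_d$ as \emph{commuting} endomorphisms of such a module. This is done in two steps. In section \ref{endomorphisms} we construct a module whose noncommutative endomorphism ring violates the monomial conjecture; the usual trace obstruction disappears because $1$ is a commutator in the Weyl algebra. In section \ref{commuting}, the main part of the proof, we use six more Weyl variables to produce endomorphisms that commute. The two cases of the Main Theorem are deduced in sections \ref{section char zero} and \ref{section mixed char}.

In our examples $\ux$ is not a system of parameters of $R$, so they do not contradict the $Q$-sequence conjecture. Our method also needs $d \geq 4$, and it does not determine the content of Roberts' original example.

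\section{Preliminaries on content and Weyl algebras}\label{prelim}

Here we recall the definition of content and set up the device that we use to bound it from below. The letters $R$ and $S$ always denote commutative rings. Other algebras may be noncommutative, and their base ring is then understood to be central.

\subsection{Quasilength and content}
We follow \cite{HH}. Let $\ux = x_1, \ldots, x_d \in R$ and $I = (\ux)R$. For a $d$-tuple $\un$ of positive integers, write $I_{\un} = (x_1^{n_1}, \ldots, x_d^{n_d})R$. An integer $k$ used as a subscript stands for $(k, \ldots, k)$. Set
\[
I_{\un}^{\lim} = \{ a \in R : (x_1 \cdots x_d)^k a \in I_{\un + k} \text{ for some } k \geq 0 \}.
\]
This is the annihilator of the class of $1/(x_1^{n_1} \cdots x_d^{n_d})$ in $H^d_I(R)$.

\begin{definition}\label{content}
Let $L$ be a finitely generated $R$-module killed by a power of $I$. Its \emph{quasilength} $\QL_I(L)$ is the least number of factors in a filtration of $L$ whose factors are homomorphic images of $R/I$. The \emph{contents} are
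\[
\hup(R) = \liminf_{\un \to \infty} \frac{\QL_I(R/I_{\un})}{n_1 \cdots n_d}, \qquad
\hlow(R) = \liminf_{\un \to \infty} \frac{\QL_I(R/I_{\un}^{\lim})}{n_1 \cdots n_d},
\]
where $\un \to \infty$ means that every $n_i$ tends to infinity.
\end{definition}

Quasilength does not increase on passing to a quotient, so $\hlow(R) \leq \hup(R)$. All of our upper bounds come from the following elementary facts; part (b) is contained in \cite[Theorem 2.4]{HH}.

\begin{prop}\label{upper bounds}
Let $R$ and $\ux$ be as above.
\begin{enumerate}[(a)]
\item $\QL_I(R/I_t) \leq t^d$ for all $t \geq 1$. If $(x_1 \cdots x_d)^{t-1} \in I_t$, then $\QL_I(R/I_t) \leq t^d - 1$.
\item $\hup(R) \leq \QL_I(R/I_{\un})/(n_1 \cdots n_d)$ for every $\un$.
\end{enumerate}
\end{prop}

\begin{proof}
List the $t^d$ monomials in $\ux$ with all exponents less than $t$ in order of non-increasing degree. The initial segments of the list generate a filtration of $R/I_t$ whose factors are cyclic and killed by $I$. If the first monomial lies in $I_t$, it can be omitted. This proves (a). Applying (a) to $x_1^{n_1}, \ldots, x_d^{n_d}$, we see that $R/I_{t\un}$ is filtered by $t^d$ homomorphic images of $R/I_{\un}$. Hence $\QL_I(R/I_{t\un}) \leq t^d \QL_I(R/I_{\un})$, and (b) follows on letting $t \to \infty$.
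\end{proof}

\subsection{Weyl algebras}
We write $W_N(S)$ for the $N$th Weyl algebra over $S$. It has generators $y_1, \ldots, y_N$ and $\partial_1, \ldots, \partial_N$, subject to $\partial_iy_i - y_i\partial_i = 1$, with all other pairs of generators commuting. It is a free $S$-module. It is left and right noetherian if $S$ is noetherian, and it is a domain if $S$ is a field of any characteristic.

For the rest of this section, $(S, \fm, \kappa)$ is a regular local ring with regular system of parameters $\ux = x_1, \ldots, x_d$, and $W = W_N(S)$. If $L$ is a finitely generated right $W$-module killed by a power of $\fm$, set
\[
\rho(L) = \sum_{i \geq 0} \rank_{W_N(\kappa)} (\fm^iL/\fm^{i+1}L).
\]
If $\fm^jL = 0$, this is Goldie's \emph{reduced rank} of $L$ over the noetherian ring $W/\fm^jW$, whose prime radical is generated by $\fm$. It is additive on short exact sequences \cite[4.1.2]{MR}. In particular, if $L$ is an $S$-module of finite length, then $\rho(L \otimes_S W)$ is the length of $L$.

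\begin{definition}\label{Weyl module}
Let $R$ be a commutative $S$-algebra. A \emph{test module of type $(\nu, \mu)$} for $R$ is a right module $M$ over some $W = W_N(S)$ which is generated by $\mu$ elements and is equipped with
\begin{enumerate}[(i)]
\item a $W$-linear map $\theta: M \to W^{\nu}$ whose image contains $(x_1 \cdots x_d)^a W^{\nu}$ for some $a \geq 0$, and
\item an $S$-algebra homomorphism $R \to \varprojlim_j \End_W(M/\fm^jM)$.
\end{enumerate}
\end{definition}

\begin{prop}\label{lower bounds}
Suppose that $R$ has a test module of type $(\nu, \mu)$.
\begin{enumerate}[(a)]
\item $\hlow(R) \geq \nu/\mu$.
\item Every commutative $S$-algebra that maps to $R$ has a test module of type $(\nu, \mu)$.
\item If $R'$ has a test module of type $(\nu', \mu')$, then $R \otimes_S R'$ has one of type $(\nu\nu', \mu\mu')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$, $\theta$ and $a$ be as in Definition \ref{Weyl module}, and fix $\un$ with all $n_i > a$. For an $S$-module $L$, write $L_{\un} = L/(x_1^{n_1}, \ldots, x_d^{n_d})L$. Then $M_{\un}$ is an $(R,W)$-bimodule killed by $I_{\un}$. Let $J = I_{\un}^{\lim}$ and $\ell = \QL_I(R/J)$. There are ideals $J = J_0 \subseteq \cdots \subseteq J_{\ell} = R$ with $J_i = J_{i-1} + Rb_i$ and $Ib_i \subseteq J_{i-1}$. The action of $b_i$ induces a $W$-linear surjection $M/\fm M \to J_iM_{\un}/J_{i-1}M_{\un}$. Since $\rho(M/\fm M) \leq \mu$, we obtain
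\[
\rho(M_{\un}/JM_{\un}) \leq \ell\mu.
\]

We claim that $\theta: M_{\un} \to W_{\un}^{\nu}$ kills $JM_{\un}$. Let $b \in J$, and choose $k$ with $(x_1 \cdots x_d)^kb \in I_{\un+k}$. For $v \in M_{\un+k}$, the element $\theta(bv) \in W^{\nu}_{\un+k}$ is killed by $(x_1 \cdots x_d)^k$. As $W$ is free over $S$ and $\ux$ is a regular sequence, this element maps to zero in $W_{\un}^{\nu}$, which proves the claim.

The image of $\theta$ in $W_{\un}^{\nu}$ contains $(x_1 \cdots x_d)^aW_{\un}^{\nu} \cong W^{\nu}_{\un - a}$. Therefore
\[
\ell\mu \geq \rho(M_{\un}/JM_{\un}) \geq \nu(n_1 - a) \cdots (n_d - a),
\]
and (a) follows. Part (b) is clear. For (c), let $M'$ be a test module for $R'$ over $W_{N'}(S)$, with map $\theta'$. Take the $W_{N+N'}(S)$-module $M \otimes_S M'$ and the map $\theta \otimes \theta'$, and let $R$ and $R'$ act on the two factors of $(M/\fm^jM) \otimes_S (M'/\fm^jM')$.
\end{proof}

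\section{Endomorphisms of a module over the first Weyl algebra}\label{endomorphisms}

In this section and the next, $V$ is a subring of $\QQ$ and $t \geq 5$ is an integer. We set
\[
P = V[X_1, X_2, X_3, X_4], \qquad \fa = (X_1, X_2, X_3, X_4), \qquad \Pi = X_1X_2X_3X_4,
\]
with the standard grading on $P$, and
\[
e = t-1, \qquad r = r(t) = \binom{t+2}{3} - 1.
\]
For a graded $P$-module $L$, we abbreviate $H^i_{\fa}(L)$ to $H^i(L)$. We use the \v{C}ech description of these modules \cite[Chapter 5]{BS}. For $q \geq 1$, the module $H^{q+1}(L)$ is the $q$th cohomology of the complex whose $q$-cochains are families of elements of $L_{X_{i_0} \cdots X_{i_q}}$, indexed by $i_0 < \cdots < i_q$. If $H^0(L) = H^1(L) = 0$, then $L$ is the module of $0$-cocycles. In particular, every element $v$ of $L_{\Pi}$ has a class $[v] \in H^4(L)$.

Let $D = W_1(P)$, with generators $s, \partial$ of degree zero satisfying $\partial s - s\partial = 1$. There are $r+1$ monomials of degree $e$ in $P$. List them as $m_0, \ldots, m_r$, with
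\[
m_0 = X_1^{e-1}X_2, \qquad m_1 = X_1^e, \qquad m_r = X_4^e.
\]
Let $g \in D^r$ be the column vector with entries
\[
g_1 = m_1 + sm_0, \qquad g_i = m_i \quad (2 \leq i \leq r).
\]
Let $E = D^r/gD$, a graded right $D$-module, and let $A = \End_D(E)$, a graded $P$-algebra. The next section uses only the following properties of $A$.

\begin{prop}\label{properties of A}
With the notation above, the following hold.
\begin{enumerate}[(a)]
\item $H^0(A) = H^1(A) = 0$.
\item $H^2(A)_n = 0$ for $n \geq 1$, $H^3(A)_n = 0$ for $n \geq t-4$, and $H^4(A)_n = 0$ for $n \geq -3$.
\item $[1/\Pi] = 0$ in $H^4(A)$.
\end{enumerate}
\end{prop}

We begin with an observation about the entries of $g$.

\begin{lem}\label{primary}
The left ideal $Dg_1 + \cdots + Dg_r$ contains $\fa^{e+1}D$.
\end{lem}

\begin{proof}
Every monomial of degree $e+1$ other than $X_1^eX_2$ and $X_1^{e+1}$ is divisible by one of $m_2, \ldots, m_r$. The two exceptions are covered by the identities $X_1^eX_2 = X_2g_1 - sX_1^{e-1}X_2^2$ and $X_1^{e+1} = X_1g_1 - sX_1^eX_2$.
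\end{proof}

\begin{proof}[Proof of Proposition \ref{properties of A}]
The $P$-module $D$ is free on generators of degree zero. Hence $H^i(D) = 0$ for $i \neq 4$, and $H^4(D)_n = 0$ for $n \geq -3$. Since $g_r = X_4^e$ is a nonzerodivisor, the sequence $0 \to D(-e) \to D^r \to E \to 0$ is exact. It gives
\begin{equation}\label{cohomology of E}
H^i(E) = 0 \ \ (i \leq 2), \qquad H^3(E)_n = 0 \ \ (n \geq e-3), \qquad H^4(E)_n = 0 \ \ (n \geq -3).
\end{equation}

An endomorphism of $E$ is given by the images $v_1, \ldots, v_r$ of the standard generators, subject to the condition $\sum v_ig_i = 0$. So we have exact sequences of graded $P$-modules
\[
0 \to A \to E^r \to Z \to 0, \qquad 0 \to Z \to E(e) \to C \to 0,
\]
where $Z$ is the image of the map $(v_i) \mapsto \sum v_ig_i$. By Lemma \ref{primary}, $\fa^{e+1}C = 0$. As $E$ is generated over $P$ in degree zero, it follows that $C_n = 0$ for $n \geq 1$. The second sequence shows that $H^0(Z) = 0$, that $H^1(Z) \cong C$, and that $H^i(Z) \cong H^i(E)(e)$ for $i \geq 2$. The first sequence then shows that $H^0(A) = H^1(A) = 0$, that $H^2(A) \cong C$, and that
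\[
0 \to H^3(A) \to H^3(E)^r \to H^3(E)(e) \to H^4(A) \to H^4(E)^r
\]
is exact. Since $e - 3 = t-4$, parts (a) and (b) now follow from \eqref{cohomology of E}.

For part (c), let
\[
\widetilde{A} = \{ (\alpha, \alpha') \in \Mat_r(D) \times D : \alpha g = g\alpha' \}.
\]
Sending $(\alpha, \alpha')$ to the endomorphism of $E$ induced by $\alpha$ defines a $P$-algebra homomorphism $\widetilde{A} \to A$. By definition, $\widetilde{A}$ is the kernel of the $P$-linear map $\Mat_r(D) \times D \to D^r$ given by $(\alpha, \alpha') \mapsto \alpha g - g\alpha'$. The cokernel of this map is killed by $\fa^{e+1}$, again by Lemma \ref{primary}. Its image $Z'$ therefore satisfies $H^3(Z') \cong H^3(D^r) = 0$, and so the map
\begin{equation}\label{injective}
H^4(\widetilde{A}) \to H^4(\Mat_r(D) \times D)
\end{equation}
is injective.

Put $\gamma = (1-r)\partial$, so that $\gamma s - s\gamma = 1-r$. Let $v$ be the row vector over $D_{\Pi}$ with entries
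\[
v_1 = \frac{1 - s\gamma}{\Pi m_1} + \frac{\gamma}{\Pi m_0}, \qquad v_j = \frac{1}{\Pi m_j} \quad (2 \leq j \leq r).
\]
If $i \neq j$, then some variable occurs in $m_i/(\Pi m_j)$ with non-negative exponent, so this Laurent monomial has class zero in $H^4(D)$. Consequently $[g_iv_j] = 0$ for $i \neq j$, and $[g_iv_i] = [v_ig_i] = [1/\Pi]$ for $i \geq 2$. Moreover,
\[
[g_1v_1] = \left[\frac{1 - s\gamma + s\gamma}{\Pi}\right] = [1/\Pi], \qquad
[v_1g_1] = \left[\frac{1 - s\gamma + \gamma s}{\Pi}\right] = (2-r)[1/\Pi].
\]
In particular $[vg] = (2-r)[1/\Pi] + (r-1)[1/\Pi] = [1/\Pi]$. Thus the pair
\[
\big(\Pi^{-1} \cdot \mathrm{id} - gv, \ \Pi^{-1} - vg\big) \in \widetilde{A}_{\Pi}
\]
has class zero in $H^4(\Mat_r(D) \times D)$. By the injectivity of \eqref{injective}, it has class zero in $H^4(\widetilde{A})$. The matrix $gv$ maps $D_{\Pi}^r$ into $gD_{\Pi}$, so the image of this pair in $A_{\Pi}$ is $1/\Pi$. This proves (c).
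\end{proof}

\section{Commuting solutions of the forcing equation}\label{commuting}

We keep the notation of section \ref{endomorphisms}, and we fix an element $c \in V$ such that $c^w/w! \in V$ for all $w \geq 0$. The two cases we need are $V = \QQ$ with $c = 1$, and $V = \ZZ_{(p)}$ with $c = p$. This section is devoted to the following theorem.

\begin{thm}\label{existence}
Let $S$ be a regular local $V$-algebra with regular system of parameters $x_1, \ldots, x_d$, where $d \geq 4$, and let $q \geq 1$. Then the completion at $(\ux, \uu)$ of
\[
S[u_1, \ldots, u_4]\Big/\Big(c(x_1x_2x_3x_4)^{q(t-1)} - \sum_{i=1}^4 u_ix_i^{qt}\Big)
\]
has a test module of type $(r-1, r)$.
\end{thm}

Write
\[
z_i = X_i^t, \qquad f = \Pi^{t-1}, \qquad b = 2t-4.
\]
We are looking for commuting operators $U_1, \ldots, U_4$ with $\sum z_lU_l = cf$. Once $X_i$ is inverted there is a scalar solution, namely $U_l = c\delta_{li}f/z_i$. After we subtract suitable vector fields, these four local solutions become conjugate to one another by exponentials. The exponentials do not satisfy the cocycle condition, but Proposition \ref{properties of A} will allow us to correct them. The local solutions can then be glued.

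The correction uses the standard obstruction calculus for twisted and nonabelian cocycles (see \cite{Giraud} for the general theory). We prove the version we need. Let $B = \bigoplus_{w \geq 0} B_w$ be a $P$-algebra with two compatible gradings: the displayed grading by \emph{weight}, in which $P$ has weight zero, and a $\ZZ$-grading by \emph{degree}, which extends the grading of $P$. For a nonempty set $J \subseteq \{1,2,3,4\}$, put $X_J = \prod_{i \in J} X_i$. Let $G_J(B)$ be the multiplicative group of formal sums
\[
1 + \beta_1 + \beta_2 + \cdots, \qquad \text{where } \beta_w \in (B_w)_{X_J} \text{ has degree } wb.
\]
We omit the localization maps between these groups from the notation.

\begin{lem}\label{cocycles}
Let $B$ be as above.
\begin{enumerate}[(a)]
\item For $i<j<k$, let $\zeta_{ijk} \in G_{ijk}(B)$ have central components, and suppose that $\zeta_{123}\zeta_{134} = \zeta_{234}\zeta_{124}$. Assume that the weight one components of the $\zeta_{ijk}$ form a \v{C}ech coboundary, and that $H^3(B_w)_{wb} = 0$ for all $w \geq 2$. Then there exist $h_{ij} \in G_{ij}(B)$, for $i<j$, such that $h_{ij}h_{jk}\zeta_{ijk} = h_{ik}$ for all $i<j<k$.
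\item For $i<j$, let $\varphi_{ij} \in G_{ij}(B)$, and suppose that $\varphi_{ij}\varphi_{jk} = \varphi_{ik}$ for all $i<j<k$. Assume that $H^2(B_w)_{wb} = 0$ for all $w \geq 1$. Then there exist $\varphi_i \in G_i(B)$ such that $\varphi_j = \varphi_i\varphi_{ij}$ for all $i<j$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts we construct the required elements one weight at a time, starting from $1$.

For (a), suppose that the equations hold in weights less than $w$, where $w \geq 1$. Write
\[
\varepsilon_{ijk} = h_{ij}h_{jk}\zeta_{ijk}h_{ik}^{-1} = 1 + \omega_{ijk} + (\text{terms of weight} > w),
\]
with $\omega_{ijk}$ of weight $w$. Expand $(h_{12}h_{23})h_{34} = h_{12}(h_{23}h_{34})$ using $h_{ij}h_{jk} = \zeta_{ijk}^{-1}\varepsilon_{ijk}h_{ik}$. The central factors $\zeta$ cancel by hypothesis, leaving
\[
\varepsilon_{123}\varepsilon_{134} = (h_{12}\varepsilon_{234}h_{12}^{-1})\varepsilon_{124}.
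\]
In weight $w$ this reads $\omega_{123} + \omega_{134} = \omega_{234} + \omega_{124}$, so $\omega$ is a \v{C}ech $2$-cocycle of degree $wb$. If $w = 1$, then $\omega$ is the weight one component of $\zeta$, which is a coboundary. If $w \geq 2$, then $\omega$ is a coboundary because $H^3(B_w)_{wb} = 0$. So $\omega_{ijk} = \lambda_{jk} - \lambda_{ik} + \lambda_{ij}$ for a cochain $\lambda$ of weight $w$ and degree $wb$. Replacing $h_{ij}$ by $h_{ij} - \lambda_{ij}$ makes the equations hold in weight $w$ as well.

For (b), suppose that $\varphi_i\varphi_{ij}\varphi_j^{-1} = 1 + \omega_{ij} + (\text{terms of weight} > w)$, with $\omega_{ij}$ of weight $w$. The left-hand sides satisfy the same cocycle condition as the $\varphi_{ij}$, so $\omega_{ij} + \omega_{jk} = \omega_{ik}$. Since $H^2(B_w)_{wb} = 0$, we can write $\omega_{ij} = \lambda_j - \lambda_i$ with $\lambda$ of weight $w$ and degree $wb$. Replacing $\varphi_i$ by $\varphi_i + \lambda_i$ removes the error in weight $w$.
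\end{proof}

Now introduce six central variables $y_{ij}$, for $1 \leq i<j \leq 4$, of weight one and degree zero. For $1 \leq l \leq 4$, let $\sigma_l$ be the $A$-linear derivation of $A[y]$ with
\[
\sigma_l(y_{ij}) = \delta_{li}z_j - \delta_{lj}z_i.
\]
It lowers weight by one and raises degree by $t$, and it extends to each of the rings $A_{X_J}[[y]]$. The $\sigma_l$ commute with one another, and $\sum_l z_l\sigma_l = 0$.

\begin{prop}\label{flat}
There exist $a_1, \ldots, a_4 \in A[[y]]$, whose components of weight $w$ have degree $t + (w+1)b$, such that
\[
\sum_{l=1}^4 z_la_l = cf \qquad \text{and} \qquad a_ka_l - a_la_k = \sigma_k(a_l) - \sigma_l(a_k) \quad \text{for all } k, l.
\]
\end{prop}

\begin{proof}
For a central element $v$ of weight one, set $\exp_c(v) = \sum_{w \geq 0} (c^w/w!)v^w$. This makes sense by the choice of $c$. We have $\exp_c(v+v') = \exp_c(v)\exp_c(v')$, and $\sigma_l(\exp_c(v)) = c\,\sigma_l(v)\exp_c(v)$ when $v \in P_{X_J}[y]$.

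Let $B = A[y]$. We also need an algebra that maps to the common kernel of the $\sigma_l$. Take four central variables $T_{ijk}$, for $i<j<k$, of weight one and degree $t$, and set
\[
\Delta = z_1T_{234} - z_2T_{134} + z_3T_{124} - z_4T_{123}, \qquad B' = A[T]/(\Delta).
\]
The assignment
\[
T_{ijk} \mapsto z_iy_{jk} - z_jy_{ik} + z_ky_{ij}
\]
sends $\Delta$ to zero, so it defines a homomorphism $\iota: B' \to B$ that is the identity on $A$ and preserves both gradings. Each $\sigma_l$ kills the elements $\iota(T_{ijk})$, and hence kills the image of $\iota$. Put
\[
\xi_{ij} = \frac{fy_{ij}}{z_iz_j}, \qquad \beta_{ijk} = \frac{fT_{ijk}}{z_iz_jz_k}.
\]
These are central elements of weight one and degree $b$, and they satisfy
\begin{equation}\label{xi}
\sigma_l(\xi_{ij}) = \delta_{li}\frac{f}{z_i} - \delta_{lj}\frac{f}{z_j}, \qquad \xi_{ij} + \xi_{jk} - \xi_{ik} = \iota(\beta_{ijk}).
\end{equation}
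In $A[T]_{\Pi}$ we also have
\begin{equation}\label{beta}
\beta_{234} - \beta_{134} + \beta_{124} - \beta_{123} = \frac{f\Delta}{z_1z_2z_3z_4} = \frac{\Delta}{\Pi}.
\end{equation}
So $\beta$ is a \v{C}ech $2$-cocycle for $B'_1$, and the elements $\zeta_{ijk} = \exp_c(\beta_{ijk}) \in G_{ijk}(B')$ satisfy $\zeta_{123}\zeta_{134} = \zeta_{234}\zeta_{124}$.

We check the remaining hypotheses of Lemma \ref{cocycles}(a) for $B'$. After any $X_i$ is inverted, one coefficient of the linear form $\Delta$ is a unit, so $\Delta$ becomes a nonzerodivisor. As $H^0(A) = 0$, it is already a nonzerodivisor on $A[T]$. For $w \geq 1$ we therefore have an exact sequence
\[
0 \to A[T]_{w-1}(-2t) \xrightarrow{\ \Delta\ } A[T]_w \to B'_w \to 0,
\]
where subscripts denote weight. The middle term is a direct sum of copies of $A(-wt)$, and the left-hand term is a direct sum of copies of $A(-wt-t)$. Since $b - t = t-4$, in degree $wb$ we obtain an exact sequence
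\[
\bigoplus H^3(A)_{w(t-4)} \to H^3(B'_w)_{wb} \to \bigoplus H^4(A)_{w(t-4)-t}.
\]
By Proposition \ref{properties of A}(b), the left-hand term vanishes for all $w \geq 1$. If $w \geq 2$, then $w(t-4) - t \geq t - 8 \geq -3$, so the right-hand term vanishes too, and $H^3(B'_w)_{wb} = 0$. If $w = 1$, we get an injection $H^3(B'_1)_b \to H^4(A)_{-4}$. By \eqref{beta}, it sends the class of $\beta$ to $[1/\Pi]$, which is zero by Proposition \ref{properties of A}(c). Hence $\beta$ is a coboundary, and so is the weight one component $c\beta$ of $\zeta$.

Let $h_{ij} \in G_{ij}(B')$ be the elements provided by Lemma \ref{cocycles}(a), and set
\[
\varphi_{ij} = \iota(h_{ij})\exp_c(\xi_{ij}) \in G_{ij}(B).
\]
By the second identity in \eqref{xi},
\[
\varphi_{ij}\varphi_{jk} = \iota(h_{ij}h_{jk}\zeta_{ijk})\exp_c(\xi_{ik}) = \varphi_{ik}.
\]
Each $B_w$ is a direct sum of copies of $A$, so $H^2(B_w)_{wb} = 0$ for $w \geq 1$ by Proposition \ref{properties of A}(b). Lemma \ref{cocycles}(b) now gives $\varphi_i \in G_i(B)$ with $\varphi_j = \varphi_i\varphi_{ij}$. Define
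\[
a_l^{(i)} = c\,\delta_{li}\frac{f}{z_i} + \sigma_l(\varphi_i)\varphi_i^{-1} \in A_{X_i}[[y]].
\]
Its component of weight $w$ has degree $t + (w+1)b$. Because $\sigma_l$ kills $\iota(h_{ij})$, we have
\[
\sigma_l(\varphi_j)\varphi_j^{-1} = \sigma_l(\varphi_i)\varphi_i^{-1} + c\,\sigma_l(\xi_{ij}).
\]
Together with the first identity in \eqref{xi}, this shows that $a_l^{(i)} = a_l^{(j)}$ in $A_{X_iX_j}[[y]]$. Applying Proposition \ref{properties of A}(a) to each coefficient, we find a single element $a_l \in A[[y]]$ that localizes to all of the $a_l^{(i)}$.

Since $H^0(A) = 0$, the two asserted identities may be checked in each $A_{X_i}[[y]]$. The first holds there because $\sum_l z_l\sigma_l = 0$. For the second, let elements of $A_{X_i}[[y]]$ act on this ring by left multiplication. We then have an equality of operators
\[
a_l^{(i)} - \sigma_l = \varphi_i \circ \Big(c\,\delta_{li}\frac{f}{z_i} - \sigma_l\Big) \circ \varphi_i^{-1}.
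\]
The four operators in parentheses commute with one another, so their conjugates commute. The commutator of $a_k - \sigma_k$ and $a_l - \sigma_l$ is multiplication by $a_ka_l - a_la_k - \sigma_k(a_l) + \sigma_l(a_k)$, and hence this element is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $W_6(V)$ be the Weyl algebra on the $y_{ij}$ and the corresponding generators $\partial_{ij}$. Then $D \otimes_V W_6(V) = W_7(P)$, and
\[
M' = E \otimes_V W_6(V) = W_7(P)^r/gW_7(P)
\]
is a graded right $W_7(P)$-module. The algebra $A \otimes_V W_6(V)$ acts on $M'$ by $W_7(P)$-linear endomorphisms: $A$ acts on the first factor, and $W_6(V)$ acts on the second by left multiplication. This algebra contains $A[y]$. It also contains the elements
\[
\tilde{\sigma}_l = \sum_{i<j} (\delta_{li}z_j - \delta_{lj}z_i)\partial_{ij},
\]
which have degree $t$ and commute with one another. They satisfy $\sum_l z_l\tilde{\sigma}_l = 0$, and $\tilde{\sigma}_la - a\tilde{\sigma}_l = \sigma_l(a)$ for $a \in A[y]$.

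Since $M'$ is generated over $P$ in degree zero, an endomorphism of degree $n \geq 0$ maps $M'$ into $\fa^nM'$. The degrees of the components of the series $a_l$ in Proposition \ref{flat} are positive and tend to infinity. Therefore
\[
U_l = a_l - \tilde{\sigma}_l
\]
defines an endomorphism of $M'/\fa^jM'$ for every $j$. These endomorphisms are compatible as $j$ varies, and their images lie in $\fa M'/\fa^jM'$. By Proposition \ref{flat}, the $U_l$ commute with one another and $\sum_l z_lU_l = cf$.

Make $S$ a $P$-algebra by sending $X_i$ to $x_i^q$. Let $W = W_7(S)$ and $M = S \otimes_P M' = W^r/gW$. The $U_l$ induce compatible commuting $W$-linear endomorphisms of the modules $M/\fm^jM$, and these satisfy
\[
\sum_{l=1}^4 x_l^{qt}U_l = c(x_1x_2x_3x_4)^{q(t-1)}.
\]
Letting $u_l$ act as $U_l$ gives an action on $M/\fm^jM$ of the ring in the statement. The ideal $(\ux, \uu)^j$ acts as zero, so the action extends to the completion.

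It remains to construct $\theta$. Let $\epsilon_1, \ldots, \epsilon_r$ be the standard basis of $W^r$. Define a $W$-linear map $W^r \to W^{r-1}$ by
\[
\epsilon_i \mapsto \epsilon_ig_r \quad (i<r), \qquad \epsilon_r \mapsto -\sum_{i<r} \epsilon_ig_i.
\]
The image $x_4^{qe}$ of $g_r$ in $W$ is central, so this map kills $g$. It induces a map $\theta: M \to W^{r-1}$ whose image contains $x_4^{qe}W^{r-1}$. As $M$ is generated by $r$ elements, it is a test module of type $(r-1, r)$.
\end{proof}

\section{Content in equal characteristic zero}\label{section char zero}

In this section $S$ is a regular local ring containing $\QQ$, with regular system of parameters $\ux = x_1, \ldots, x_d$ and $d \geq 4$. Recall that $r(t) = \binom{t+2}{3} - 1$.

\begin{thm}\label{char zero}
Let $t \geq 5$, and let $R$ be the ring $R_t$ of the Main Theorem or its completion at $(\ux, \uu)$. Then
\[
1 - \frac{1}{r(t)} \leq \hlow(R) \leq \hup(R) \leq 1 - \frac{1}{t^d}.
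\]
\end{thm}

\begin{proof}
The upper bound follows from Proposition \ref{upper bounds}. For the lower bound, apply Theorem \ref{existence} with $V = \QQ$ and $c = q = 1$. There is an $S$-algebra map from $R$ to the complete ring of that theorem, which sends $u_i$ to $(x_5 \cdots x_d)^{t-1}u_i$ for $i \leq 4$ and to zero for $i > 4$. Now use parts (b) and (a) of Proposition \ref{lower bounds}.
\end{proof}

\begin{remark}\label{affine}
Since $r(5) = 34$, the case $d = 4$, $t = 5$ gives the bounds $33/34$ and $624/625$ quoted in the introduction. Both contents depend only on the rings $R/I^n$, so the same bounds hold for the affine hypersurface over $\QQ$ with the same equation. Letting $t$ grow, we obtain contents that are less than $1$ and tend to $1$.
\end{remark}

By imposing the forcing equation at several scales at once, we obtain two further kinds of behavior that cannot occur in prime characteristic.

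\begin{thm}\label{products}
Let $\varepsilon > 0$.
\begin{enumerate}[(a)]
\item There is a finitely generated $S$-algebra $R$ with $0 < \hlow(R) \leq \hup(R) < \varepsilon$.
\item There is a countably generated $S$-algebra $R$ with $H^d_I(R) = 0$ and $\hlow(R) = 0$, but with $\hup(R) > 1 - \varepsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t_1, t_2, \ldots$ be integers that are at least $5$. Put $q_1 = 1$ and $q_{j+1} = q_jt_j$, and let
\[
F_j = S[u_1, \ldots, u_4]\Big/\Big((x_1x_2x_3x_4)^{q_{j+1} - q_j} - \sum_{i=1}^4 u_ix_i^{q_{j+1}}\Big), \qquad R^{(k)} = F_1 \otimes_S \cdots \otimes_S F_k.
\]
We claim that
\begin{equation}\label{product bounds}
\prod_{j=1}^k \Big(1 - \frac{1}{r(t_j)}\Big) \leq \hlow(R^{(k)}) \leq \hup(R^{(k)}) \leq \prod_{j=1}^k \Big(1 - \frac{1}{t_j^d}\Big).
\end{equation}
The lower bound follows from Theorem \ref{existence} and Proposition \ref{lower bounds}. For the upper bound, note that for $j \leq k$ we have
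\begin{equation}\label{scales}
(x_1 \cdots x_d)^{q_{j+1} - q_j} \in I_{q_{j+1}}
\end{equation}
in $R^{(k)}$. By Proposition \ref{upper bounds}(a), applied to $x_1^{q_j}, \ldots, x_d^{q_j}$, the module $R^{(k)}/I_{q_{j+1}}$ is filtered by $t_j^d - 1$ homomorphic images of $R^{(k)}/I_{q_j}$. Hence $\QL_I(R^{(k)}/I_{q_{k+1}}) \leq \prod_{j \leq k} (t_j^d - 1)$, and Proposition \ref{upper bounds}(b) completes the proof of \eqref{product bounds}. Taking every $t_j = 5$ and $k$ large proves (a).

For (b), let the $t_j$ grow so quickly that $\lambda = \prod_{j \geq 1} (1 - 1/r(t_j))$ exceeds $1 - \varepsilon$, and let $R = \varinjlim R^{(k)}$. By \eqref{scales}, the class of $1/(x_1 \cdots x_d)^{q_j}$ vanishes in $H^d_I(R)$ for every $j$. So $H^d_I(R) = 0$, every $I_{\un}^{\lim}$ is the unit ideal, and $\hlow(R) = 0$.

On the other hand, fix $\un$ and let $\ell = \QL_I(R/I_{\un})$. A filtration with $\ell$ factors amounts to elements $b_1, \ldots, b_{\ell}$ such that
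\[
Ib_i \subseteq I_{\un} + (b_1, \ldots, b_{i-1}) \ \text{ for all } i, \qquad 1 \in I_{\un} + (b_1, \ldots, b_{\ell}).
\]
These conditions are witnessed by finitely many equations, so they can be realized in some $R^{(k)}$. By Proposition \ref{upper bounds}(b) and \eqref{product bounds}, we get $\ell \geq \lambda n_1 \cdots n_d$. Therefore $\hup(R) \geq \lambda$.
\end{proof}

\section{Content in mixed characteristic}\label{section mixed char}

In mixed characteristic, Theorem \ref{existence} gives the forcing equation only up to a factor of $p$. We absorb this factor by passing to powers of the parameters.

\begin{thm}\label{mixed char}
Let $S$ be a regular local ring of mixed characteristic $(0,p)$, with regular system of parameters $\ux = x_1, \ldots, x_d$ and $d \geq 4$. Choose $q$ with $p \notin (x_1^q, \ldots, x_d^q)$. Let $\tau \geq 5$ and $t \geq q\tau$, and let $R$ be the ring $R_t$ of the Main Theorem or its completion at $(\ux, \uu)$. Then
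\[
1 - \frac{1}{r(\tau)} \leq \hlow(R) \leq \hup(R) \leq 1 - \frac{1}{t^d}.
\]
\end{thm}

Such a $q$ exists by Krull's intersection theorem. For example, if $S = \ZZ_p[[x_2, x_3, x_4]]$ and $x_1 = p$, we can take $q = 2$, and the theorem applies to every $t \geq 10$.

\begin{proof}
Only the lower bound needs proof. Apply Theorem \ref{existence} with $V = \ZZ_{(p)}$ and $c = p$, and with $\tau$ in place of $t$. We obtain a complete local $S$-algebra $R'$ that has a test module of type $(r(\tau) - 1, r(\tau))$, and in which
\[
p(x_1x_2x_3x_4)^{q(\tau-1)} = \sum_{i=1}^4 u_ix_i^{q\tau}.
\]
Write $Y = x_1 \cdots x_d$. Multiplying this equation by $(x_5 \cdots x_d)^{q(\tau-1)}Y^{t - q\tau}$ shows that $pY^{t-q}$ lies in $\sum_{i \leq 4} x_i^tu_iR'$.

The ring $S/(x_1^q, \ldots, x_d^q)$ is an artinian Gorenstein ring whose socle is generated by $Y^{q-1}$, and $p$ is nonzero in it. Hence $Y^{q-1} = ap + \sum_{i=1}^d b_ix_i^q$ for some $a, b_i \in S$, and so
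\[
Y^{t-1} = a \cdot pY^{t-q} + \sum_{i=1}^d b_ix_i^qY^{t-q}.
\]
Since $t > q$, each $x_i^qY^{t-q}$ lies in $x_i^t\fm$. It follows that $Y^{t-1} = \sum_{i=1}^d u_i'x_i^t$ for some $u_i'$ in the maximal ideal of $R'$. Sending $u_i$ to $u_i'$ defines an $S$-algebra map $R \to R'$, and the lower bound follows from Proposition \ref{lower bounds}.
\end{proof}

Combined with \cite[Theorem 3.9]{HH}, Theorems \ref{char zero} and \ref{mixed char} give a complete answer over regular local rings $S$ of dimension at least four. The content with respect to a regular system of parameters is $0$ or $1$ for every $S$-algebra if and only if $S$ has prime characteristic.

The fourth variable is used in Proposition \ref{flat}, where the obstruction in weight $w$ is controlled by local cohomology of $A$ in degrees at least $w(t-4) - t$. These degrees grow with $w$. With three variables, the corresponding obstruction lies in degree $-3w$ of the top local cohomology module, and we do not know how to make it vanish.

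\begin{question}
Does the dichotomy hold for sequences of length three? In particular, what is the content of Roberts' ring $\QQ[x,y,z,u,v,w]/(x^2y^2z^2 - ux^3 - vy^3 - wz^3)$ with respect to $x,y,z$?
\end{question}

We also do not know whether the two contents can differ, as they do in Theorem \ref{products}(b), for a noetherian ring.

\end{document}
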